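\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rtsp}{rtsp}
\DeclareMathOperator{\rtd}{rtd}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\mathbf{e}}

\title[Functorial stratifications in arbitrary characteristic]{Functorial stratifications of singularities\\ in arbitrary characteristic}
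\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the riso-stratification of Bradley-Williams--Halupczok, in the global form given to it by Monreal, to varieties over perfect fields of any characteristic. The strata are cut out by explicit Hilbert--Samuel multiplicities on the powers of the variety. We prove that they are smooth, satisfy the frontier condition and are functorial, and that each of them is infinitesimally a single orbit of risometries. We also disprove the conjecture that riso-triviality spaces lie in the ridge, even for normal threefolds.
\end{abstract}

\maketitle

\section{Introduction}

A good stratification divides a variety into smooth pieces along which the singularities stay the same. Over $\mathbb C$, Teissier \cite{Tei82} showed that the coarsest Whitney stratification can be read off from numerical invariants, the polar multiplicities. In positive characteristic, Whitney stratifications need not exist. One can still take the level sets of the Hilbert--Samuel function and remove singular loci until they become smooth, but this says little about how the variety looks along the resulting pieces.

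Bradley-Williams and Halupczok \cite{BWH25} compare singularities by means of \emph{risometries}, the bijections between sets of points over a valued field that preserve the leading term of every difference. The directions in which $X$ is translation invariant near $x$, up to risometry, form the \emph{riso-triviality space} $\rtsp_x(X)$. Sorting points by its dimension $\rtd_x(X)$ gives the \emph{first shadow}, and iterating gives the \emph{riso-stratification}. Monreal \cite[Theorem 1.1]{Mon26} proved that this defines a canonical stratification of every reduced scheme of pure dimension and finite type over a field of characteristic $0$, compatible with smooth morphisms and field extensions. He asks whether it has a description free of model theory \cite[Question 1.5]{Mon26}, and whether his theorem extends to positive characteristic. We answer both questions with the following invariants.

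\begin{definition}\label{def:e}
Let $x$ be a geometric point of $X$, and extend scalars to its field. Let $m=(m_1,\dots,m_N)$ be a finite sequence of positive integers. Write $(c_1,\dots,c_N)$ for a variable point of $X^N$, put $c_0=x$, and let $I_i$ be the ideal of the subscheme $c_i=c_{i-1}$. The \emph{secant multiplicity} $e_m(x)$ is the Hilbert--Samuel multiplicity
\[
e_m(x):=e\big(I_1^{m_1}+\dots+I_N^{m_N};\ \OO_{X^N,(x,\dots,x)}\big).
\]
It depends only on the point of $X$ under $x$. We put $\e(x):=(e_m(x))_m$.
\end{definition}

Below, $B_{X,x}$ is the set of points of $X$ over a valued field $K$ that reduce to $x$; see \S2.

\begin{theorem}\label{thm:A}
Let $X$ be a reduced scheme of pure dimension and finite type over a perfect field $k$ of any characteristic. Then $\e$ has finitely many level sets, and they are locally closed. Call their connected components \emph{strata}, and let $\cS_d(X/k)$ be the reduced union of the strata of dimension $d$.
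\begin{enumerate}
\item[\textbf{(1)}] Each $\cS_d(X/k)$ is empty or smooth of pure dimension $d$. Each $\cS_{\le d}(X/k)$ is closed, and $\cS_{\dim X}(X/k)=X^{\mathrm{sm}}$.
\item[\textbf{(2)}] The closure of a stratum is a union of strata, and its multiplicity is constant along each of them. The multiplicity of $X$ is constant along every stratum.
\item[\textbf{(3)}] For every admissible extension $K/\kappa$ over $k$, every stratum $S$ and every $x\in S(\kappa)$, the orbit of $x$ under the risometries of $B_{X,x}$ is exactly $B_{S,x}$.
\item[\textbf{(4)}] If $f\colon Y\to X$ is smooth of relative dimension $r$, then $\cS_{d+r}(Y/k)=f^{-1}\cS_d(X/k)$ for all $d\in\mathbb Z$. Moreover, $\cS_d(X\times X'/k)=\bigsqcup_{i}\cS_i(X/k)\times\cS_{d-i}(X'/k)$ for any second scheme $X'$ as above.
\item[\textbf{(5)}] For every field extension $F/k$ we have $\cS_d(X_F/F)=\cS_d(X/k)_F$.
\item[\textbf{(6)}] Let $\mathcal X$ be of finite type over a Noetherian ring, with reduced geometric fibers of pure dimension. Then a single constructible subset of $\mathcal X$ induces $\cS_d$ on every geometric fiber. In particular, over $\mathbb Z$ the stratification commutes with reduction modulo almost all primes.
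\item[\textbf{(7)}] In characteristic $0$, $\cS_\bullet(X/k)$ is the riso-stratification, and $\rtsp_x(X)$ is the tangent space of the stratum through $x$. Hence the first shadow is already the riso-stratification.
\end{enumerate}
\end{theorem}

By (7), the theorem extends \cite[Theorem 1.1]{Mon26}, and it answers \cite[Question 6.4]{Mon26} in characteristic $0$. Two conclusions of Monreal's theorem are not asserted in characteristic $p$: the Whitney conditions and the triviality of motivic Poincar\'e series. No stratification has these properties in general (Example \ref{ex:umbrella}). The same example shows that $\rtd$ may vanish along a whole curve, which is why orbits replace translation invariance in (3). Perfectness is needed for (1): for odd $p$, the non-smooth point of $y^2=x^p-s$ over $\mathbb F_p(s)$ has an inseparable residue field.

We also settle the two problems of \cite{Mon26} concerning resolution of singularities.

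\begin{theorem}\label{thm:B}
Let $k$ be algebraically closed of characteristic $0$.
\begin{enumerate}
\item[\textbf{(1)}] There is a normal threefold $X$ with a point $x$ such that $\rtsp_x(X)$ is not contained in the ridge of $X$ at $x$.
\item[\textbf{(2)}] There is a surface that cannot be resolved by successively blowing up regular centers of the form $\cS_{\le d}$.
\end{enumerate}
\end{theorem}

Thus \cite[Conjecture 1.8]{Mon26} is false, including in the normal case announced there, and \cite[Question 1.6]{Mon26} has a negative answer.

The proof of Theorem \ref{thm:A} has two main steps. Equality of secant multiplicities allows every \emph{finite} configuration of points to be moved along a level set, preserving leading terms of differences. A rigidity theorem then upgrades these finite motions to a risometry. So a level set looks the same at each of its points as at a general one, and is therefore smooth.

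The numerical approach follows the model of \cite{Tei82}, and the use of the diagonal to record metric information goes back to Pham--Teissier \cite{PT69}. One of our tools, Proposition \ref{prop:game}, is an analogue of the Riso-Equivalence Theorem of \cite{BWH25}. Its induction is modeled on Halupczok's t-stratifications \cite{Hal14}. Although Definition \ref{def:e} is purely algebraic, the proofs use quantifier elimination for algebraically closed valued fields.

In \S2 we collect background on valued fields and cycles. Rigidity is proved in \S3, and risometries are constructed in \S4. We prove Theorem \ref{thm:A} in \S5 and Theorem \ref{thm:B} in \S6.

\tableofcontents

\section{Preliminaries, Setup and Conventions}

\subsection{Valued Fields and Risometries}
Valued fields are algebraically closed, non-trivially valued and of equal characteristic. The value group may have any rank and is written multiplicatively. We write $\OO_K$, $\m$, $\kappa$ for the valuation ring, its maximal ideal and the residue field, and give $K^n$ the maximum norm. Balls have radii in $|K^\times|$, except that $K^n$ counts as an open ball. The field is \emph{spherically complete} if every chain of balls has a common point. Every valued field has a spherically complete immediate extension.

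As in \cite{Mon26}, $K/\kappa$ is \emph{admissible over $k$} if $K$ is spherically complete and contains a copy $\kappa\supset k$ of its residue field. For $X\subset\A^n_k$ locally closed and $x\in X(\kappa)$, put $B_{X,x}=X(K)\cap(x+\m^n)$. We use two standard facts.
\begin{itemize}
\item[(V1)] A Zariski dense open subset of a variety over $K$ is dense for the valuation topology.
\item[(V2)] If $y'\in X$ specializes to $y$, there are an admissible $K/\kappa$, a point $x\in X(\kappa)$ over $y$ and a point $a\in B_{X,x}$ over $y'$. This follows from the extension theorem for places.
\end{itemize}

For $u,u'\in K^n$ write $\rv(u)=\rv(u')$ if $u=u'$ or $|u-u'|<|u|$. We view a class $\xi=\rv(u)$ as a subset of $K^n$. If $u\neq0$, then $c+\xi$ is an open ball of radius $|u|$. An \emph{$\rv$-map} is a map $\varphi$ with $\rv(\varphi c-\varphi c')=\rv(c-c')$ for all $c,c'$, and a \emph{risometry} is a bijective $\rv$-map. An $\rv$-map between subsets of a ball remains an $\rv$-map when extended by the identity outside that ball.

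\begin{lemma}\label{lem:glue}
Let $B,B'$ be open balls of equal radius, let $P\subset A\subset B$ and $P'\subset A'\subset B'$, and let $p\mapsto p'$ be a risometry $P\to P'$. Suppose that every point of $B$ has a nearest point in $P$, and likewise for $B'$ and $P'$. If $A\cap(p+\xi)$ is risometric to $A'\cap(p'+\xi)$ whenever $p+\xi\subset B\setminus P$, then the risometry extends to a risometry $A\to A'$.
\end{lemma}
\begin{proof}
The balls $p+\xi\subset B\setminus P$ partition $B\setminus P$. If $p+\xi=p_1+\xi_1$, the vectors $p'-p$ and $p_1'-p_1$ differ by less than the radius. So $p+\xi\mapsto p'+\xi$ is a well defined bijection onto the analogous partition of $B'\setminus P'$. Take the union of the given risometries. If $y,y_1$ are not in a common ball of the partition and have nearest points $p,p_1$, then $y-p$, $p-p_1$ and $p_1-y_1$ all have norm at most $|y-y_1|$. Their classes are preserved, hence so is the class of their sum.
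\end{proof}

\subsection{Elimination of Quantifiers}
We use the compactness theorem and the following two results, which hold in all characteristics.
\begin{itemize}
\item[(Q1)] Two valued fields satisfy the same first order sentences with parameters in any common subfield on which the valuations agree \cite{Rob56}.
\item[(Q2)] For every formula $\theta(u,y_1,\dots,y_l)$ there are finitely many $g\in\mathbb Z[u]$ such that, in every valued field, the set $\{(\rv y_1,\dots,\rv y_l):\theta(u,y)\}$ depends only on the classes $\rv g(u)$. This is quantifier elimination in the language with an $\mathrm{RV}$-sort \cite[\S3]{Yin10}.
\end{itemize}

\subsection{Reduction of Cycles}
Cycles are effective and of pure dimension. Given a cycle $V$ on $\A^M_K$, scale the Chow form of its projective closure to norm $1$ and reduce it modulo $\m$. The result is the Chow form of a cycle $\overline{\red}(V)$ on $\PP^M_\kappa$, whose affine part we call $\red(V)$.

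The support of $\red(V)$ consists of the residues of the $\OO_K$-points of $V$. Reduction commutes with extension of valued fields, affine automorphisms over $\OO_K$, products, and push-forward by finite maps over $\OO_K$. It also commutes with intersections that are proper both before and after reduction. For discrete valuations these facts are classical \cite{Shi55}, \cite[\S20.3]{Ful98}. They pass to algebraic closures, and then to every $K$ by (Q1), being first order in bounded degree.

Let $\mathbb G_m$ act diagonally on $\A^M$ with non-negative weights. For a cycle $A$ over $\kappa$, let $A^+$ and $A^-$ be the limits of $\lambda^{-1}A$ as $\lambda\to\infty$ and $\lambda\to0$. For $\lambda\in K^\times$ put $V(\lambda)=\red(\lambda^{-1}V)$ and $\overline V(\lambda)=\overline{\red}(\lambda^{-1}V)$. We call $|\lambda|$ the radius.

\begin{lemma}\label{lem:scale}
\emph{(a)} There are finitely many radii, called \emph{breaks}, such that $\overline V(\lambda)$ is constant on each interval of radii without breaks. Just above and just below any radius $|\lambda|$, its values are $\overline V(\lambda)^+$ and $\overline V(\lambda)^-$. The same holds for $V(\lambda)$.

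\emph{(b)} Suppose that all weights are $1$. Then $\deg V(\lambda)$ is non-decreasing in $|\lambda|$ and equals $\mult_0V$ for small $|\lambda|$. This degree, and the part of $\overline V(\lambda)$ at infinity, are unchanged just above $|\lambda|$. The degree drops just below $|\lambda|$ if and only if $|\lambda|$ is a break, if and only if $V(\lambda)$ is not a cone with vertex $0$. Translating $V$ does not change $\overline V(\lambda)$ for large $|\lambda|$.
\end{lemma}
\begin{proof}
The Chow form of $\lambda^{-1}V$ is $\sum_j\lambda^jF_j$, where the $F_j$ are the weight components of the Chow form of $V$ (cf.\ \cite{KSZ92}). Reduction keeps the terms of largest norm, and the breaks are the radii at which there are several. On either side of a break, only one of the two extreme such terms survives. These are the Chow forms of the two limits, which proves (a).

In (b), the hyperplane at infinity is fixed pointwise. As $\lambda\to\infty$, the closure of an affine cycle $A$ tends to the cone over its section at infinity. This cone has degree $\deg A$ and no component at infinity. The cycle $A^-$ is the tangent cone at $0$. Its degree is $\mult_0A\le\deg A$, with equality exactly when $A$ is a cone. For small $|\lambda|$, $V(\lambda)$ is the reduction of the tangent cone of $V$. For large $|\lambda|$, a translation of $V$ moves $\lambda^{-1}V$ by a vector in $\m^M$.
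\end{proof}

We also need to scale only some coordinates. Let $V$ be a cycle on $\A^n_K\times\A^{M}_K$, and let $b\subset K^n$ be the closed ball with center $c$ and radius $|\lambda|$. Write $V[c,\lambda]$ for the reduction of $V$ in the coordinates $((y-c)/\lambda,y')$. An irreducible closed set $\beta\subset\A^M_\kappa$ is \emph{extremal on $b$} if it is not strictly contained in the closure of the projection of a component of $V[c,\lambda]$. In that case, the fiber of $V[c,\lambda]$ over the generic point of $\beta$ is a cycle on $\A^n_{\kappa(\beta)}$, possibly zero. Its degree $\deg_\beta(V,b)$ is independent of the choice of $c$ and $\lambda$.

\begin{lemma}\label{lem:partial}
If $\beta$ is extremal on $b$, it is extremal on all closed balls in $b$, and $\deg_\beta$ is monotone under inclusion of these balls. For a fixed center it is a step function of the radius with finitely many steps, and its value at a radius equals its value just above.
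\end{lemma}
\begin{proof}
By the description of supports, the projection shrinks with the ball. Forming $A^\pm$ commutes with localization at the generic point of $\beta$. Now use Lemma \ref{lem:scale}(a) and the formulas $\deg A^+=\deg A$ and $\deg A^-=\mult_0A$ over $\kappa(\beta)$.
\end{proof}

Taking $M=0$ shows that every point has a nearest point in any non-empty algebraic set. So, if $K$ is spherically complete, an algebraic set that meets every ball of a chain meets the intersection of the chain.

\subsection*{Conventions}
A \emph{variety} is a geometrically reduced scheme of pure dimension and finite type over a field. Multiplicities are taken at geometric points. The assertions of Theorem \ref{thm:A} are local, so we fix an arbitrary closed embedding $X\subset\A^n$. For a ball $B$, we abbreviate $X(K)\cap B$ to $X\cap B$.

\section{Secant Cycles and Rigidity}

In this section $X\subset\A^n_K$ is a variety.

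\subsection{Secant Cycles}
\begin{definition}
For $c\in X(K)$ and $t\in(K^\times)^N$, the \emph{secant cycle} $\Sigma_t(c)$ is the reduction of $X^N$ in the coordinates $(c_i-c_{i-1})/t_i$, where $1\le i\le N$ and $c_0=c$. For $a,a'\in X(K)$, write $a\preceq a'$ if every finite subset of $X(K)$ containing $a$ has an $\rv$-map into $X(K)$ that sends $a$ to $a'$.
\end{definition}

For subsets of a given cardinality, the last condition is first order.

\begin{lemma}\label{lem:chains}
\emph{(a)} If $|t_1|<|t_2|$, then $\Sigma_t(c)=\Sigma_{t_1}(c)\times\Sigma_{(t_2,\dots,t_N)}(c)$.

\emph{(b)} If $\Sigma_t(a)=\Sigma_t(a')$ for all $N$ and $t$, then $a\preceq a'$. When $|a-a'|<1$, it suffices to assume this for $t\in(\m\setminus0)^N$.
\end{lemma}
\begin{proof}
(a) Replacing $(c_2-c_1)/t_2$ by $(c_2-c)/t_2$ is a coordinate change that reduces to the identity.

(b) Order the finite set as $a=c_0,\dots,c_N$ so that each ball meets it in an interval. This is possible because two balls are nested or disjoint. Then $|c_j-c_i|=\max_{i<l\le j}|c_l-c_{l-1}|$. Choose $t$ with $|t_l|=|c_l-c_{l-1}|$. Since the supports agree, there are points $a'=c'_0,\dots,c'_N$ of $X(K)$ with $\rv(c'_l-c'_{l-1})=\rv(c_l-c_{l-1})$. Summing shows that $c_l\mapsto c'_l$ is an $\rv$-map. If $|a-a'|<1$, do this for the points in $a+\m^n$ and fix the others.
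\end{proof}

\subsection{Rigidity}
Assume now that $K$ is spherically complete, that $L/K$ is an extension of valued fields, and that $\varphi\colon X(K)\to X(L)$ is an $\rv$-map. We compare cycles over the residue field of $L$, coefficient by coefficient.

\begin{proposition}\label{prop:ineq}
We have $\Sigma_t(c)\le\Sigma_t(\varphi c)$ for all $c\in X(K)$ and $t\in(K^\times)^N$.
\end{proposition}
\begin{proof}
We use induction on $N$. Fix $t_2,\dots,t_N$, and let $V\subset\A^n\times\A^{n(N-1)}$ be $X^N$ in the coordinates $c_1$ and $(c_i-c_{i-1})/t_i$, $i\ge2$. The cycles to be compared are $\Sigma=V[c,t_1]$ and $\Sigma'=V_L[\varphi c,t_1]$. Let $b\subset K^n$ and $b'\subset L^n$ be the corresponding balls. The ball $b'$ depends only on $b$, and moving $c$ within $X\cap b$ translates both cycles by the same vector.

Call $(b,\beta)$ a \emph{defect} if $b$ meets $X(K)$, the set $\beta$ is defined over $\kappa$ and extremal on $b$ and $b'$, and
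\[
\deg_\beta(V,b)>\deg_\beta(V_L,b').
\]

\emph{Step 1: a failure of $\Sigma\le\Sigma'$ gives a defect on a strictly smaller ball.}
Let $C$ have coefficients $\nu>\nu'\ge0$ in $\Sigma$ and $\Sigma'$. Choose $(z,\tau)\in C(\kappa)$ lying on no other component of either cycle. This is possible since $C(\kappa)$ stays Zariski dense after extension of scalars. Moving $c$, we may assume $z=0$. Let $\beta$ be a component through $\tau$ of the fiber of $C$ over $0\in\A^n$.

For any component $D$, the limit $D^-$ projects onto the fiber of $D$ over $0$. This fiber misses $\tau$ unless $D=C$. So $\beta$ is extremal for $\Sigma^-$ and $\Sigma'^-$, and their degrees over $\beta$ are $\nu\epsilon$ and $\nu'\epsilon$, where $\epsilon\ge1$ is the degree of $C^-$ over $\beta$. Take a slightly smaller ball $b_1\subset K^n$ around $c$. By Lemmas \ref{lem:scale} and \ref{lem:partial}, $\deg_\beta(V,b_1)=\nu\epsilon$ and $\deg_\beta(V_L,b_1')\le\nu'\epsilon$. Thus $(b_1,\beta)$ is a defect.

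\emph{Step 2: minimal defects.}
Suppose that a defect exists. Choose one, $(b_0,\beta)$, with $\dim\beta$ minimal, and then with $\mu=\deg_\beta(V,b_0)$ minimal. Let $\mathcal B$ be the set of closed balls $b\subset b_0$ with $\deg_\beta(V,b)=\mu$. For $b\in\mathcal B$ the pair $(b,\beta)$ is a defect, so some component $C$ dominating $\beta$ has $\nu>\nu'$.

Let $A$ be the closure of the projection of $C$ to $\A^n$, so that $C\subset A\times\beta$. Apply Step 1 at a general point of $C$. The resulting defect $(b_1,\beta_1)$ has $\beta_1\subset\beta$ and $\dim\beta_1=\dim C-\dim A$. By minimality, $\beta_1=\beta$ and $C=A\times\beta$. As $z$ is a smooth point of $A$, we get $\epsilon=1$. Minimality of $\mu$ now gives $\mu\le\nu\le\nu\deg A\le\mu$. We conclude, for every $b\in\mathcal B$:
\begin{itemize}
\item[(i)] $b$ contains a strictly smaller member of $\mathcal B$;
\item[(ii)] the fiber of $\Sigma$ over the generic point of $\beta$ is $\mu$ times an affine linear space.
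\end{itemize}

\emph{Step 3: the contradiction.}
Let $N=1$. Then $\beta$ is a point, and $\mu\ge2$ because $b_0'$ meets $X(L)$. By (V1) there is a smooth point $c\in X\cap b_0$. Small balls around $c$ have degree $1$, so there is a smallest member of $\mathcal B$ containing $c$. By (ii), its cycle has multiplicity $\mu$ at the residue of $c$. Hence slightly smaller balls around $c$ also lie in $\mathcal B$, which is absurd.

Let $N\ge2$. By induction and Lemma \ref{lem:chains}(a), all members of $\mathcal B$ have radius at least $|t_2|$. A chain in $\mathcal B$ has a common point, and by Lemma \ref{lem:partial} there is a smallest member of $\mathcal B$ containing that point. Zorn's lemma gives a minimal member of $\mathcal B$, contradicting (i).
\end{proof}

\begin{theorem}\label{thm:rigid}
Suppose in addition that $|K^\times|$ is cofinal in $|L^\times|$. Then $\Sigma_t(c)=\Sigma_t(\varphi c)$ for all $c\in X(K)$ and all $t\in(L^\times)^N$.
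\end{theorem}
\begin{proof}
We prove that even the projective reductions agree. First let $t\in(K^\times)^N$. Let $V$ and $V'$ be $X^N$ in the coordinates defining the two secant cycles, and scale all coordinates with weight $1$. Since $V'$ is a translate of $V_L$, we have $\overline V(\lambda)=\overline{V'}(\lambda)$ for large $|\lambda|$.

Let $r_1>\dots>r_s=1$ consist of $1$ and the breaks of $V$ above $1$. These radii lie in $|K^\times|$. Put $r_0=\infty$, and suppose that $\overline V$ and $\overline{V'}$ agree just below $r_{i-1}$. On $[r_i,r_{i-1})$ the degree of $V(\lambda)$ is a constant $\mu$. The degree of $V'(\lambda)$ is at most $\mu$ there, and at least $\mu$ at $r_i$ by Proposition \ref{prop:ineq}. So it is constant too, and $\overline V=\overline{V'}$ on $(r_i,r_{i-1})$ by Lemma \ref{lem:scale}(b). At $r_i$, the affine parts agree by Proposition \ref{prop:ineq} and equality of degrees, and the parts at infinity agree by Lemma \ref{lem:scale}(b). Hence the cycles also agree just below $r_i$. By induction they agree at $\lambda=1$.

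Now let $t\in(L^\times)^N$. Expand the two Chow forms in monomials as $\sum F_\alpha t^{u(\alpha)}y^\alpha$ and $\sum F'_\alpha t^{u(\alpha)}y^\alpha$, where $F_\alpha\in K$, $F'_\alpha\in L$ and $u(\alpha)\in\mathbb Z^N$ do not depend on $t$. Choose $\alpha_0$ maximizing $|F_\alpha t^{u(\alpha)}|$. Enclose $(|t_1|,\dots,|t_N|)$ in a box with corners in $|K^\times|^N$, and let $P$ be the part of the box where $\alpha_0$ is maximizing. In additive notation $P$ is a polytope. Its vertices lie in $|K^\times|^N$, since $|K^\times|$ is divisible.

At the vertices the reduced forms are proportional, by the first case. So we may normalize $F'_{\alpha_0}=F_{\alpha_0}$, and then
\[
|F'_\alpha-F_\alpha|\,|t^{u(\alpha)}|<|F_{\alpha_0}|\,|t^{u(\alpha_0)}|\qquad\text{for all }\alpha
\]
at every vertex. By convexity these inequalities hold on all of $P$. Thus the reductions agree at the given $t$.
\end{proof}

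\section{On the Existence of Risometries}

Let $K$ be spherically complete and let $X\subset\A^n_K$ be a variety. \emph{Bounded} means bounded in terms of $n$ and the numbers and degrees of the given polynomials, independently of $K$. The degree of an algebraic set is the sum of the degrees of its components.

\subsection{Types and Preparation}
We use the back-and-forth types of Ehrenfeucht and Fra\"iss\'e. For an open ball $B$ and $c\in X\cap B$, put $\tp_0(c/B)=\varnothing$ and
\[
\tp_{i+1}(c/B)=\big\{\big(\rv(c'-c),\tp_i(c'/B)\big):c'\in X\cap B\big\}.
\]
Put $\tp_i(B)=\{\tp_i(c/B):c\in X\cap B\}$ and $\tp_i(c)=\tp_i(c/K^n)$. Induction on $i$ gives the following properties.
\begin{itemize}
\item $\tp_i(c/B)$ determines the lower types of $c$. It also determines $\tp_i(c/B_1)$ for the open ball $B_1\subset B$ around $c$ of any given radius.
\item Consequently, $\tp_{i+1}(c/B)$ determines $\tp_i(B_1)$ for these balls and for the balls $B_1=c+\xi\subset B$.
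\item The relation $\tp_i(c)=\tp_i(c')$ is first order.
\item By (Q2), $\tp_i(c)$ depends only on the classes $\rv f(c)$ for a bounded number of polynomials $f$ of bounded degree. They can be chosen over any field of definition of $X$.
\end{itemize}

\begin{lemma}\label{lem:prep}
Let $Z\subset K^n$ be algebraic of dimension at most $d$ and degree $D$, and let $F$ be a finite set of polynomials. There is an algebraic set $Z'\subset Z$ of bounded degree and dimension less than $d$ with the following property. For every open ball $B$ missing $Z'$, the set $Z\cap B$ is a union of at most $D$ \emph{classes} such that:
\begin{itemize}
\item $\rv f$ is constant on each class, for every $f\in F$;
\item a class meeting every ball of a chain in $B$ meets the intersection of the chain.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $Z$ is irreducible of dimension $d\ge1$ and that no $f\in F$ vanishes identically on $Z$.

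Fix $2D+1$ elements of $\OO_K$ with distinct residues. Let $\Pi$ be the set of linear maps $\pi\colon K^n\to K^d$ that have these elements as entries and whose center at infinity misses the closure of $Z$. Each $\pi\in\Pi$ is finite on $Z$, with fibers of at most $D$ points. We claim that for every closed ball $b$ meeting $Z$, some $\pi\in\Pi$ satisfies $\pi(Z\cap b)=\pi(b)$.

To see this, rescale $b$ to $\OO_K^n$. Evaluate the Chow forms of $Z$ and $\red(Z)$ on the rows of $\pi$ and the hyperplane at infinity. This gives two non-zero polynomials of degree at most $D$ in each entry of $\pi$. Normalize and reduce the first. The product of the two is non-zero somewhere on our grid, so some $\pi\in\Pi$ reduces to a map that is finite and surjective on $\red(Z)$. Since reduction commutes with proper intersections, each fiber of $\pi$ over $\OO_K^d$ meets $Z\cap\OO_K^n$. This proves the claim.

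By (Q2), the set $\{(\rv f(z))_{f\in F}:z\in Z,\ \pi(z)=u\}$ depends only on the classes $\rv g(u)$ of boundedly many non-zero polynomials $g$ of bounded degree. Let $Z'$ be the locus in $Z$ where some $f$ or some $g\circ\pi$ vanishes. On a ball where a polynomial has no zero, its class under $\rv$ is constant, as one sees by factoring along lines. By the claim, $(\rv f)_{f\in F}$ therefore takes at most $D$ values on $Z\cap b$ for each closed ball $b\subset B$, and hence on $Z\cap B$. Its fibers are the classes.

Let $C$ be the class of a point $z$, and let $V$ be the graph over $Z$ of $(f/f(z))_{f\in F}$. For closed balls $b\subset B$, the reduction of $V$ has finite projection to the second factor. So $\beta=(1,\dots,1)$ is extremal, and $\deg_\beta(V,b)>0$ exactly when $b$ meets $C$. Let $c\in B$. By Lemma \ref{lem:partial}, either there is a smallest closed ball around $c$ meeting $C$, or all of them meet $C$. In the latter case $c\in C$ by continuity. Thus $c$ has a nearest point in $C$. Apply this to a common point of the chain.
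\end{proof}

\subsection{From Types to Risometries}
\begin{proposition}\label{prop:game}
There is a bounded $j$ such that, whenever $\tp_j(a)=\tp_j(a')$, some risometry of $X(K)$ sends $a$ to $a'$.
\end{proposition}
\begin{proof}
Call two open balls \emph{alike} if they have the same radius and their intersections with $X$ are risometric. We prove the following statement by descending induction on $d$.

\smallskip
$(*_d)$ \emph{There are a bounded $j$ and an algebraic set $Z\subset X$, of bounded degree and dimension at most $d$, such that two open balls with the same radius and the same $\tp_j$ are alike provided that one of them misses $Z$.}
\smallskip

For $d=\dim X$, take $Z=X$ and $j=0$. For $d=-1$ the set $Z$ is empty, and Lemma \ref{lem:glue} with $P=\{a\}$ gives the proposition, with $j+1$ in place of $j$.

Assume $(*_d)$, and put $D=\deg Z$ and $J=j+2D+2$. Apply Lemma \ref{lem:prep} to polynomials determining $\tp_J$, obtaining $Z'$. Let $B,B'$ be open balls with the same radius and the same $\tp_J$, where $B$ misses $Z'$. We must show that they are alike.

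Call an open ball \emph{plain} if it has the same radius and $\tp_j$ as an open ball missing $Z$, and \emph{essential} otherwise. By $(*_d)$, plain balls with the same radius and $\tp_j$ are alike, and open sub-balls of plain balls are plain. Essential balls meet $Z$. We may assume that $B$ and $B'$ are essential.

\emph{Step 1: tips.}
A \emph{tip} of $B$ is the intersection of a maximal chain of essential balls in $B$, and similarly for $B'$. Tips meet $Z$, and distinct tips of $B$ are disjoint. An open ball containing a tip is essential. The intersection of any chain of essential balls in $B$ contains a tip. If $T,T_1$ are distinct tips of $B$, all differences between their points have one class, written $\rv(T_1-T)$.

For $c\in X\cap B$, let $I(c)$ be the intersection of the essential balls in $B$ containing $c$. Then $c$ lies in a tip, necessarily $I(c)$, if and only if no ball $c+\xi\subset I(c)$ is essential. So $\tp_{j+1}(c/B)$ determines whether $c$ lies in a tip, as well as the set $I(c)-c$, which we call its \emph{size}.

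\emph{Step 2: colors.}
Put $\Lambda_i(T)=\{\tp_i(c/B):c\in X\cap T\}$. For $i>j$, this set determines the size of $T$, and it is determined by $\tp_{i+1}(c/B)$ for any one $c\in X\cap T$. Taking $c\in Z$, we see that $\Lambda_i$ has at most $D$ values on the tips of $B$ when $j<i<J$.

The $D+1$ partitions of the tips given by $i=j+1,j+3,\dots,j+1+2D$ successively refine one another, so two consecutive ones coincide. Fix $i$ in this list such that $i+2<J$ and $\Lambda_i$ determines $\Lambda_{i+2}$. Since $\tp_J(B)=\tp_J(B')$, the same values of $\Lambda_{i+2}$ occur in $B'$. Hence $\Lambda_i$ determines $\Lambda_{i+2}$ on the tips of both balls together. Call $\Lambda_i(T)$ the \emph{color} of $T$. Colors have two properties.
\begin{itemize}
\item[(a)] Let $T,T'$ be tips of the same color, each in $B$ or $B'$. For every tip $T_1\ne T$ of the ball of $T$, the ball of $T'$ has a tip $T_1'$ with the color of $T_1$ and with $\rv(T_1'-T')=\rv(T_1-T)$.
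\item[(b)] If each member of a chain of essential balls in $B$ contains a tip of a given color, then so does the intersection.
\end{itemize}
For (a), choose $c\in X\cap T$ and $c'\in X\cap T'$ with equal $\tp_{i+2}$. Given $c_1\in X\cap T_1$, there is a point $c_1'$ with the same $\tp_{i+1}$ and with $\rv(c'_1-c')=\rv(c_1-c)$. Take its tip. For (b), choose a point of $Z$ in each of the given tips. One of the finitely many classes containing these points meets every ball of the chain, and hence meets the intersection. The tip through such a point has the required color and lies in the intersection.

\emph{Step 3: matching the tips.}
The same colors occur in $B$ and $B'$. By Zorn's lemma, there is a maximal non-empty partial bijection $f$ from tips of $B$ to tips of $B'$ preserving colors and classes of differences. Suppose that a tip $T$ is not in its domain. If the domain has a member $T_0$ nearest to $T$, apply (a) to $T_0$ and $f(T_0)$. The resulting partner of $T$ extends $f$, because there is no cancellation in $T-T_1=(T-T_0)+(T_0-T_1)$ for $T_1$ in the domain.

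Otherwise, for each $T_\alpha$ in the domain, let $E_\alpha$ be the open ball around $T$ of radius $|T-T_\alpha|$. It contains a member $T_\gamma$ of the domain. Let $E'_\alpha$ be the open ball of the same radius around $f(T_\gamma)$. We obtain two chains of essential balls, with intersections $I$ and $I'$. Every tip $T'\subset I'$ satisfies
\[
\rv\big(T'-f(T_\alpha)\big)=\rv\big(f(T_\gamma)-f(T_\alpha)\big)=\rv(T_\gamma-T_\alpha)=\rv(T-T_\alpha).
\]
So $f$ extends if the same colors occur in $I$ and $I'$. By (a), the same colors occur in $E_\alpha$ and $E'_\alpha$. By (b), every color in $I'$ therefore occurs in $I$. As $I'$ contains a tip, $I$ and $I'$ share a color, and then (a) shows that every color in $I$ occurs in $I'$.

This contradiction shows that $f$ is defined on all tips. A tip outside the image of $f$ is handled by the same two cases, since we compared the colors of $I$ and $I'$ in both directions. Thus $f$ is a bijection.

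\emph{Step 4: gluing.}
For each tip $T$, choose $p_T\in X\cap T$ and $p'_T\in X\cap f(T)$ with equal $\tp_{j+1}$, and put $P=\{p_T\}$. Every $y\in B$ has a nearest point in $P$. This is clear if $y$ lies in a tip. If not, the open balls around $y$ meeting $P$ are essential, so their intersection contains a tip. The same holds in $B'$. A ball $p_T+\xi\subset B\setminus P$ contains no tip, so it is plain. It has the same $\tp_j$ as $p'_T+\xi$, so the two are alike. By Lemma \ref{lem:glue}, $B$ and $B'$ are alike. This proves $(*_{d-1})$.
\end{proof}

\begin{theorem}\label{thm:orbit}
For $a,a'\in X(K)$, the following are equivalent:
\begin{itemize}
\item[(i)] $a\preceq a'$;
\item[(ii)] $\Sigma_t(a)=\Sigma_t(a')$ for all $N$ and all $t\in(K^\times)^N$;
\item[(iii)] some risometry of $X(K)$ sends $a$ to $a'$.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (iii) implies (i), and (ii) implies (i) by Lemma \ref{lem:chains}.

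Assume (i). By compactness there are an extension $K^*/K$ and an $\rv$-map $X(K)\to X(K^*)$ sending $a$ to $a'$. Its values have coordinates in the valuation ring
\[
\{y\in K^*:|y|\le|y_0|\text{ for some }y_0\in K\}.
\]
The residue field $L$ of this ring, with the induced valuation, is an extension of $K$ in which $|K^\times|$ is cofinal. Reducing gives an $\rv$-map $\varphi\colon X(K)\to X(L)$ with $\varphi a=a'$. Theorem \ref{thm:rigid} yields (ii). In particular, $\preceq$ is symmetric.

By Proposition \ref{prop:game}, it remains to show that (i) implies $\tp_j(a)=\tp_j(a')$ for all $j$. We use induction on $j$, over all spherically complete fields at once. Let $c\in X(K)$. By Theorem \ref{thm:rigid} and Lemma \ref{lem:chains}, we have $c\preceq\varphi c$ over $L$. By (Q1) this persists over a spherically complete extension of $L$, where induction gives $\tp_j(c)=\tp_j(\varphi c)$. By (Q1) again, some $c'\in X(K)$ satisfies $\rv(c'-a')=\rv(c-a)$ and $\tp_j(c')=\tp_j(c)$. Thus $\tp_{j+1}(a)\subset\tp_{j+1}(a')$, and symmetry gives equality.
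\end{proof}

\section{Riso-Stratifications in Arbitrary Characteristic}

Let $X\subset\A^n_k$ be a variety over an arbitrary field $k$.

\subsection{Secant Multiplicities and Orbits}
\begin{proposition}\label{prop:num}
Let $K/\kappa$ be admissible over $k$, let $x\in X(\kappa)$ and let $a\in B_{X,x}$. Then $e_m(a)\le e_m(x)$ for every $m$. Risometries of $B_{X,x}$ preserve $\e$, and if $\e(a)=\e(x)$, then one of them sends $x$ to $a$.
\end{proposition}
\begin{proof}
Let $p_m\colon\A^{nN}\to\A^{nN}$ raise each coordinate of the $i$-th block to the power $m_i$. Let $V$ be $X^N$ in the coordinates $c_i-c_{i-1}$, with $c_0=a$. The pull-back of the ideal of the origin under $p_m$ is a reduction of $\sum I_i^{m_i}$. The projection formula \cite[Example 4.3.6]{Ful98} therefore gives $e_m(a)=\mult_0(p_{m*}V)$. Put $M=\prod m_i$ and $t(\lambda)=(\lambda^{M/m_i})_i$. Then
\[
p_{m*}\Sigma_{t(\lambda)}(a)=\red\big(\lambda^{-M}p_{m*}V\big).
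\]
By Lemma \ref{lem:scale}(b), the degree $\delta_a(\lambda)$ of this cycle is non-decreasing in $|\lambda|$, and equals $e_m(a)$ for small $|\lambda|$. So the secant cycles determine $\e$, and risometries preserve $\e$ by Theorem \ref{thm:orbit}.

At $x$ the Chow forms have coefficients in $\kappa$, so the only possible break is $1$. Hence $\Sigma_{t(\lambda)}(x)$ is constant for $|\lambda|<1$, and $\delta_x(\lambda)=e_m(x)$ there. Moreover, $\Sigma_t(a)=\Sigma_t(x)$ as soon as $|a-x|<|t_1|$. This gives $e_m(a)\le e_m(x)$.

Suppose that equality holds. Then $\delta_a$ is constant for $|\lambda|<1$, so $p_{m*}\Sigma_{t(\lambda)}(a)$ is a cone for all these $\lambda$. As $p_m$ is finite, each component of $\Sigma_{t(\lambda)}(a)$ is a component of the preimage of this cone. It is therefore invariant under the action with weights $M/m_i$. By Lemma \ref{lem:scale}(a), $\Sigma_{t(\lambda)}(a)$ is constant for $|\lambda|<1$, and thus equal to $\Sigma_{t(\lambda)}(x)$.

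Now suppose $\e(a)=\e(x)$. If the value group is $\Q$, every $t\in(\m\setminus0)^N$ equals some $t(\lambda)$ up to units, for a suitable $m$. The units act in the same way on both cycles, so Lemma \ref{lem:chains}(b) gives $a\preceq x$.

To pass to any value group, note that the level set $Y$ of $\e$ through $x$ is constructible, by Proposition \ref{prop:finite} below. The proof of that proposition uses only the inequality and the invariance already established. The assertion that $a\preceq x$ for all $a\in Y(K)\cap(x+\m^n)$ is then a family of sentences over $\kappa$. It holds in the Hahn field $\kappa((t^\Q))$, hence in $K$ by (Q1). Theorem \ref{thm:orbit} gives a risometry sending $x$ to $a$, and it preserves $B_{X,x}$.
\end{proof}

\begin{proposition}\label{prop:finite}
The function $\e$ has finitely many level sets. They are locally closed, and each $e_m$ is upper semicontinuous.
\end{proposition}
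\begin{proof}
Take $j$ from Proposition \ref{prop:game} and a finite set $F$ of polynomials over $k$ determining $\tp_j$. Partition $X$ according to which members of $F$ vanish. Suppose that $y'$ specializes to $y$ within one piece, and choose $a$ and $x$ by (V2). Then $\rv f(a)=\rv f(x)$ for all $f\in F$. So a risometry sends $x$ to $a$, and $\e(y')=\e(y)$ by invariance.

Thus $\e$ is constant on each irreducible component of each piece, and it has finitely many level sets, all constructible. The inequality $e_m(a)\le e_m(x)$ and (V2) show that the sets $\{e_m\ge\mu\}$ are stable under specialization, hence closed. A level set $\{\e=v\}$ is obtained from the closed set $\{\e\ge v\}$ by removing finitely many closed sets $\{\e\ge v'\}$.
\end{proof}

\subsection{Regularity and Functoriality}
\begin{proof}[Proof of Theorem \ref{thm:A}(1)--(3)]
Part (3) follows from Propositions \ref{prop:num} and \ref{prop:finite}. For (1) and (2) we may assume that $k$ is algebraically closed, since it is perfect.

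Let $Y,Y'$ be level sets and let $H$ be an irreducible component of $\overline{Y'}$. We claim that the multiplicity of $H$, taken to be $0$ outside $H$, is locally constant on $Y$. By (V2), it suffices to compare $x\in Y(\kappa)$ with $a\in B_{Y,x}$. Choose a risometry $\varphi$ of $B_{X,x}$ sending $x$ to $a$. It preserves $Y'$, hence also $\overline{Y'}$ by (V1). It preserves the local dimension of $\overline{Y'}$ at each point, as this is the dimension of the set of residues in a small ball. So it preserves the union $H^*$ of the components of $\overline{Y'}$ of dimension $\dim H$.

If $x\notin H^*$, then $a\notin H^*$. Otherwise apply Proposition \ref{prop:num} to $H^*$ and to its components, with $m=(1)$. We find $\mult_aH^*=\mult_xH^*$, while no component has larger multiplicity at $a$ than at $x$. Therefore $\mult_aH=\mult_xH$, which proves the claim.

Take $Y'=Y$, and compare a closed point $x\in Y$ with the generic point of a component through $x$. The claim shows that exactly one component passes through $x$, with multiplicity $1$. So $Y$ is smooth at $x$ \cite[Theorem 40.6]{Nag62}. In particular, strata are irreducible and their closures are the sets $H$. The claim now gives (2), since $e_{(1)}$ is the multiplicity of $X$.

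The boundary of a stratum is thus a union of strata of smaller dimension. Hence $\cS_{\le d}$ is closed and $\cS_d$ is smooth. Finally, $X^{\mathrm{sm}}$ is a dense level set: it is the locus $e_{(1)}=1$, and $e_m=(\prod m_i)^{\dim X}$ on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(4)--(6)]
Part (5) holds because $\e$ is defined at geometric points.

On a product, $(I_i+I_i')^{m_i}$ has the same integral closure as $I_i^{m_i}+I_i'^{m_i}$. The graded ring of a sum of ideals coming from the two factors is the tensor product of their graded rings. Hence $e_m(x,x')=e_m(x)e_m(x')$. Neither factor increases near $(x,x')$, so the level set of the product is locally the product of the level sets. Since $e_m$ depends only on the completed local ring, we also get $e_m(y)=(\prod m_i)^r e_m(f(y))$ for $f$ smooth of relative dimension $r$. This proves (4).

For (6), Noetherian induction reduces us to $\mathcal X\subset\A^n_R$ with $R$ a domain, and allows us to invert non-zero elements of $R$. Spread the level sets of the generic fiber out to a partition of $\mathcal X$ into locally closed subschemes $\mathcal Y_l$. Finitely many $e_m$ distinguish these level sets. Each single $e_m$, computed fiberwise, is a constructible function on $\mathcal X$, by generic freeness of the graded ring of $\sum I_i^{m_i}$. After shrinking $\Spec R$, the function $\e$ therefore distinguishes the $\mathcal Y_l$ in every fiber.

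Choose one $j$ for which Proposition \ref{prop:game} holds in all fibers. Consider the sentence saying that any two points of the same $\mathcal Y_l(\OO_K)$ with equal reductions have equal $\tp_j$. By Proposition \ref{prop:num}, it holds in admissible extensions over $\operatorname{Frac}R$. By (Q1), it holds whenever $R\to K$ sends all non-zero elements to units of $\OO_K$. By compactness, there is $h\ne0$ such that it holds for all maps $R[1/h]\to\OO_K$.

By (V2) and Propositions \ref{prop:game} and \ref{prop:num}, $\e$ is now locally constant on the geometric fibers of each $\mathcal Y_l$ over $R[1/h]$. So the strata are the connected components of these fibers, and $\cS_d$ is the constructible locus where they have local dimension $d$.
\end{proof}

\subsection{Comparison in Characteristic 0}
Recall that $X$ is \emph{$W$-riso-trivial} at $x$, for a linear subspace $W\subset\kappa^n$, if $B_{X,x}$ is risometric to a set invariant under translation by $W(K)\cap\m^n$. The largest such $W$ is $\rtsp_x(X)$. This agrees with the definition of \cite{BWH25} by \cite[Corollary 5.11]{Mon26}.

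Let $\mathcal R_\bullet$ be the riso-stratification. We use the following results of \cite{BWH25}, recalled in \cite[Remark 5.17 and Theorem 5.18]{Mon26}: $\mathcal R_\bullet$ does not depend on the admissible extension, $\dim\mathcal R_d\le d$, and $\rtd_x(X)\ge d$ for $x\in\mathcal R_d(\kappa)$.

\begin{proof}[Proof of Theorem \ref{thm:A}(7)]
Let $x\in X(\kappa)$ lie on the stratum $S$ of $X_\kappa$, and put $W=T_xS$. Conjugating translations by a straightening risometry moves $x$ in every direction of $\rtsp_x(X)$. So (3) gives $\rtsp_x(X)\subset W$, for every admissible extension. A dense open subset $U$ of $S$ lies in some $\mathcal R_d$ with $d\ge\dim S$. Therefore equality holds at all geometric points of $U$.

To reach the other points, take $K=\kappa((t^\Gamma))$ with $\Gamma=\bigoplus_{i\ge1}\Q$ ordered lexicographically. Let $\Delta_i\subset\Gamma$ be the subgroup where the first $i$ entries vanish, and put $K_i=\kappa((t^{\Delta_i}))$. With the coarser valuation with values in $\Gamma/\Delta_i$, the extension $K/K_i$ is admissible. Let $\m_i$ be its maximal ideal. Then $\m=\bigcup_i\m_i$, and a risometry for a coarser valuation is a risometry for the original one.

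Assume $x=0$, and let $b\subset\m^n$ be a closed ball around $0$. Choose $i$ with $b\subset\m_i^n$, and use (V1) to choose $a\in U(K_i)\cap\m^n$. We compose three risometries. By (3), the first maps $X\cap\m_i^n$ to $X\cap(a+\m_i^n)$, sending $0$ to $a$. As $a\in U$, the second maps this set to one invariant along $T_aS$, sending $a$ to $0$. The third is a matrix over $K_i$, congruent to the identity, that takes $T_aS$ to $W(K_i)$; it exists because $S$ is smooth at $x$. Let $H$ be a complement of $W$ defined over $\kappa$, and put $W_b=W(K)\cap b$. Restricting to $b$ and inverting, we obtain a risometry
\[
\psi\colon F+W_b\longrightarrow X\cap b,\qquad F\subset H\cap b,\quad\psi(0)=0.
\]

Let $\pi$ be the projection to $W$ along $H$. For $f\in F$, the map $w\mapsto w-\pi\psi(f+w)$ strictly contracts $W_b$. It has a unique fixed point $w(f)$, by the fixed point theorem for spherically complete spaces \cite{PC90}. Thus $f\mapsto\psi(f+w(f))$ is a bijection $F\to X\cap H\cap b$ fixing $0$. It is a risometry: differences of its values lie in $H$, which forces $|w(f)-w(f')|<|f-f'|$ for $f\ne f'$.

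Hence $X\cap b$ is risometric to $((X\cap H)+W)\cap b$ by a map fixing $0$. This holds for every $b$, so Lemma \ref{lem:glue} with $P=\{0\}$ gives the same statement on $\m^n$. Therefore $\rtsp_x(X)=W$ for this $K$, and the first shadow is $\cS_\bullet$.

Risometries of $B_{X,x}$ preserve the level sets of $\e$ and their local dimensions, hence each $\cS_d$. Applying this to conjugates of translations shows that a straightening of $X$ also straightens all the $\cS_d$. So the iterated shadows equal the first one, and $\mathcal R_\bullet=\cS_\bullet$. For any other admissible extension, $\rtsp_x(X)=W$ now follows from $\rtd_x(X)\ge\dim S$.
\end{proof}

\section{Examples and Further Questions}

The first example is the well known inseparable Whitney umbrella. It shows which parts of \cite[Theorem 1.1]{Mon26} cannot survive in characteristic $p$.

\begin{example}\label{ex:umbrella}
Let $X=\{x^p=y^pz\}$ over $\overline{\mathbb F}_p$. Its strata are $X^{\mathrm{sm}}$ and the $z$-axis. At every point of the axis, Whitney's condition \emph{(a)} fails, $\rtd=0$, and the local Poincar\'e series is not trivial along the axis.
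\end{example}
\begin{proof}
The axis is the singular locus, and the automorphisms $(x,y,z)\mapsto(x+cy,y,z+c^p)$ act transitively on it. So it is a stratum. The tangent plane at each smooth point is $dz=0$, so condition (a) fails. For the same reason, points of $X(K)$ very close to a smooth point do not differ from it in the $z$-direction. This rules out riso-triviality along the axis, and Theorem \ref{thm:A}(3) rules out other directions.

Arcs through the origin have the form $(uy,y,u^p)$ or $(0,0,z)$. Their $1$-jets form two lines, with $2q-1$ points over $\mathbb F_q$. The product formula of \cite{BWH25} would express the class of this set as $\mathbb L$ times the class of a constructible set. The number of points would then be divisible by $q$ for suitable large $q$.
\end{proof}

From now on $k$ is algebraically closed of characteristic $0$, and $K=k((t^\Q))$. A $k$-point of the ridge is a vector whose translation preserves the tangent cone as a scheme. The next example shows the mechanism behind Theorem \ref{thm:B}(1), and the one after it proves that statement.

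\begin{example}\label{ex:monomial}
Let $X\subset\A^5$ be parametrized by $(s,x,y,z,w)=(s,u^4,u^5,u^{11},su^7)$. The $s$-axis lies in $\rtsp_0(X)$ but not in the ridge.
\end{example}
\begin{proof}
Take two points with parameters in $\m$ and $|u'|\le|u|$. The identity $u^5-u'^5-u'(u^4-u'^4)=u^4(u-u')$ shows that their distance is at least $\max(|s-s'|,|u|^4|u-u'|)$. This exceeds $|su^7-s'u'^7|$. So replacing $w$ by $0$ is a risometry onto a set invariant along the $s$-axis.

The ideal of the tangent cone contains $sz-xw$. If it were stable under $s\mapsto s+1$, it would contain $z$. This is impossible, because $11$ is not in the semigroup generated by $4$ and $5$.
\end{proof}

\begin{example}\label{ex:normal}
There is a one-parameter family of cones over smooth sextic curves of genus $3$ whose total space $X$ is normal, and in which $\rtsp_x(X)$ is not contained in the ridge at one vertex $x$.
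\end{example}
\begin{proof}
Let $C_0$ be a smooth curve of bidegree $(2,4)$ on a smooth quadric $Q=\{q=0\}\subset\PP^3$. It has degree $6$ and genus $3$, so $H^1(\OO_{C_0}(i))=0$ for $i\ge1$. The coordinates $x_0,\dots,x_3$ span $H^0(\OO_{C_0}(1))$, and $h^0(\OO_{C_0}(2))=10$. Since $q$ vanishes on $C_0$, some $z_0\in H^0(\OO_{C_0}(2))$ is not a quadratic form in the $x_i$.

The normal bundle $N_{C_0/Q}$ has degree $16$, so its $H^1$ vanishes. Hence the Hilbert scheme of $\PP^3$ is smooth at $C_0$, and $H^0(N_{C_0/\PP^3})\to H^0(\OO_{C_0}(2))$ is onto. We can therefore deform $C_0$ in a smooth family $\mathcal C\subset\PP^3_T$, over a smooth affine curve $T$ with local parameter $s$, such that
\[
q|_{\mathcal C}=sz,\qquad z\in H^0(\OO_{\mathcal C}(2)),\qquad z|_{C_0}=z_0.
\]
Let $X=\Spec\bigoplus_{i\ge0}H^0(\OO_{\mathcal C}(i))$, and let $x$ be the vertex over $s=0$. This threefold is normal because $\mathcal C$ is smooth. By the choice of $z_0$, we have $z\notin\m_x^2$. The ideal of the tangent cone contains $sz-q$. As in Example \ref{ex:monomial}, the $s$-direction is not in the ridge.

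By \cite[Proposition 4.2]{Mon26}, we may test riso-triviality using $s$ and homogeneous generators of positive degree as coordinates. A point of $B_{X,x}$ that is not a vertex determines a point $p\in C_0(k)$ by reduction. For each $p$, fix linear forms $\ell_0,\ell_1$ such that $\ell_0(p)\ne0$ and $u=\ell_1/\ell_0$ is a local parameter of $C_0$ at $p$. The points over $p$ are parametrized by $(s,u,\lambda)\in\m^3$ with $\lambda=\ell_0\ne0$. A coordinate of degree $i\ge1$ takes the value $\lambda^ih(s,u)$ with $h\in k[[s,u]]$.

Define $\psi$ by keeping $s$, replacing each $h(s,u)$ by $h(0,u)$, and fixing the vertices. Its image is invariant in the $s$-direction. The displacement of a point has coordinates $\lambda^ish_1(s,u)$ with $h_1\in k[[s,u]]$, so its norm is less than $|\lambda|$. This gives the risometry condition for two points at distance at least $\max(|\lambda|,|\lambda'|)$. Two closer points have the same $p$ and $|\lambda|=|\lambda'|$. Their distance is at least
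\[
\max\big(|s-s'|,\ |\lambda-\lambda'|,\ |\lambda||u-u'|\big),
\]
and their displacements differ by strictly less. So $\psi$ is a risometry.
\end{proof}

The last example, a variant of the familiar behavior of the Whitney umbrella, proves Theorem \ref{thm:B}(2).

\begin{example}\label{ex:blowup}
The surface $X=\{z^2=x^2y^3\}$ is not resolved by any sequence of blow-ups with regular centers of the form $\cS_{\le d}$.
\end{example}
\begin{proof}
The singular locus $\cS_{\le1}$ is the union of the $x$-axis and the $y$-axis. A torus acts transitively on each punctured axis and $\cS_1$ is smooth, so $\cS_0=\{0\}$. On any surface containing $X$ as an open subset, the only regular center of the allowed form is therefore $\cS_0$. Its blow-up has the chart $x=x'y$, $z=z'y$, with equation $z'^2=x'^2y^3$. Thus $X$ reappears at every step.
\end{proof}

Proposition \ref{prop:finite} implies that finitely many secant multiplicities cut out the stratification of a given variety, but it does not say which ones.

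\begin{question}
Do the multiplicities $e_{(m_1,\dots,m_N)}$, with $N$ bounded in terms of $\dim X$ alone, already determine the strata?
\end{question}

\end{document}
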